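\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Pascal matrix and regular multistep extensions of the isotonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chains of Darboux-B\"{a}cklund transformations built on seed functions of the $L1$ and $L2$ series give regular rational extensions of the isotonic oscillator, which are strictly isospectral to it and shape invariant. We give a short proof of this theorem which uses no induction along the chain and no disconjugacy. The coefficients of the seed functions are governed by the Pascal matrix, whose minors are nonnegative. The Wronskian of the chain is therefore a series whose terms all have the same sign, and this gives at once its absence of nodes and its behaviour at the origin. The completeness of the eigenstates then follows from the formula of variation of constants.
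\end{abstract}

\maketitle

\section{Introduction}

The isotonic oscillator has two series of quasi-polynomial solutions with negative energy, called $L1$ and $L2$, on which isospectral Darboux-B\"{a}cklund transformations (DBT) can be built. After the two-step construction of G\'{o}mez-Ullate, Kamran and Milson \cite{gkm}, chains of arbitrary length were studied by Grandati \cite{grandati} and, independently, by Odake and Sasaki \cite{os}. The main result of \cite{grandati} is that these chains give regular and strictly isospectral potentials, with determinantal eigenstates, which keep the shape invariance of the initial potential.

The main difficulty is to show that the Wronskian of the seed functions has no node. In \cite{grandati} and \cite{os} this is done one DBT at a time. One follows the boundary behaviour of the transformed seeds, treats separately seeds of equal and of different types, and concludes by disconjugacy or by the monotonicity of a Wronskian. Grandati and Quesne \cite{gq} gave a more explicit version, where the value of the denominator polynomial at the origin is computed by induction and compared with its leading coefficient. Dur\'{a}n \cite{duran} obtains regularity by a limit from exceptional Meixner polynomials. His approach, completed in \cite{dp}, also covers state-deleting DBT, which are not considered here.

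In the present article the whole chain is treated at once. We expand the seeds in powers of the variable, and the Cauchy-Binet formula writes their Wronskian as a sum of nonnegative terms. The differential equation plays no role in this step, and mixed chains need no separate discussion. For strict isospectrality we show, by a quadrature, that the image of the polynomials under the chain contains all the multiples of the denominator polynomial.

We first recall the Crum formulas and prove the one property of the Pascal matrix that we need. We then introduce the seeds and state the theorem. Its three parts, on regularity, eigenstates and shape invariance, are proved in three successive sections.

Several ingredients come from earlier work. The use of minors of a coefficient matrix to fix the sign of a determinant of functions is classical in total positivity \cite{karlin}. For a single family of Laguerre polynomials, total positivity of coefficient and Wronskian matrices is studied in \cite{ddps,mpr}. The normalization of our polynomials and the identity behind shape invariance are those of \cite{os}, and the explicit determinants are essentially those of \cite{grandati}. The reduction of completeness to the presence of a polynomial ideal in the span of the eigenpolynomials appears in \cite{gkm,ggm}. In \cite{ggm}, which repairs a gap found by Dur\'{a}n in earlier completeness proofs, this ideal is obtained for the Hermite case from the theory of trivial monodromy. To our knowledge, the positive expansion of the mixed $L1$-$L2$ Wronskian and the derivation of the ideal by variation of constants are new.

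\section{Chains of DBT and Crum formulas}

We write $W(y_1,\dots,y_m\mid x)$ for a Wronskian in the variable $x$, and $\propto$ for equality up to a nonzero constant factor. The following algebraic result is classical \cite{crum}.

\medskip

\emph{Crum's formulas.} Let $\phi_1,\dots,\phi_m$ solve $-\phi''+V\phi=\mathcal{E}\phi$ on an interval, for distinct energies $\mathcal{E}$, and suppose that the Wronskians $W(\phi_1,\dots,\phi_j\mid x)$, $j\leq m$, have no zero. The $m$ successive DBT built on these seeds transform $V$ into
\begin{equation}
V-2\frac{d^2}{dx^2}\log\left|W(\phi_1,\dots,\phi_m\mid x)\right|.  \label{crumV}
\end{equation}
If $\psi$ is a solution for $V$ with energy $E$, then
\begin{equation}
\frac{W(\phi_1,\dots,\phi_m,\psi\mid x)}{W(\phi_1,\dots,\phi_m\mid x)}  \label{crumpsi}
\end{equation}
is a solution for the new potential with the same energy.

\medskip

We also use two elementary identities. The first is
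\begin{equation}
W(gy_1,\dots,gy_m\mid x)=g^m\left(\frac{dz}{dx}\right)^{m(m-1)/2}W(y_1,\dots,y_m\mid z),  \label{gauge}
\end{equation}
and the second is the Vandermonde formula
\begin{equation}
W(z^{s_1},\dots,z^{s_m}\mid z)=z^{s_1+\dots+s_m-m(m-1)/2}\prod_{j<j'}(s_{j'}-s_j).  \label{vdm}
\end{equation}

\section{Minors of the Pascal matrix}

Let $P$ be the Pascal matrix, $P_{n,l}=\binom{n}{l}$ for $n,l\geq0$. It is lower triangular with unit diagonal. In a minor, rows and columns are always taken in increasing order. The next lemma is well known, and we include its proof.

\medskip

\emph{Lemma 1.} All the minors of $P$ are nonnegative. Those whose columns are $0,1,\dots,r-1$ are positive.

\medskip

\emph{Proof.} If a row of a matrix is added to the next row, each minor is unchanged or becomes the sum of two former minors. This operation thus preserves the nonnegativity of all minors. Identify a row with the polynomial in $t$ whose coefficients it lists, and start from the identity matrix, with rows $1,t,\dots,t^N$. Adding each row to the next, from the bottom up, gives $1,(1+t),(1+t)t,\dots,(1+t)t^{N-1}$. Repeat this without the first row, then without the first two, and so on. We end with the rows $(1+t)^n$, $n\leq N$, of $P$.

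Finally, $\binom{n}{l}$ is a polynomial in $n$ of degree $l$ with positive leading coefficient. A minor on the columns $0,\dots,r-1$ is therefore a positive multiple of the Vandermonde determinant of its row indices. $\square$

\section{Isotonic oscillator and seeds of the L1 and L2 series}

Fix $\omega>0$ and $a\geq1$, and put $z=\omega x^2/2$ and $\alpha=a-1/2$. On $]0,+\infty[$ the isotonic potential
\begin{equation}
V(x;a)=\frac{\omega^2x^2}{4}+\frac{a(a-1)}{x^2}-\omega\left(a+\frac12\right)  \label{pot}
\end{equation}
has the levels $E_k=2k\omega$, $k\geq0$, with eigenstates
\begin{equation}
\psi_k(x;a)=\psi_0(x;a)L_k^{\alpha}(z),\qquad \psi_0(x;a)=x^ae^{-z/2}.
\end{equation}
Direct differentiation gives, for any real value of $a$,
\begin{equation}
V(x;a)-2\frac{d^2}{dx^2}\log\psi_0(x;a)=V(x;a+1)+2\omega.  \label{sip}
\end{equation}

The symmetries $\omega\rightarrow-\omega$ and $a\rightarrow1-a$ turn the eigenstates into the seeds $\phi_{n,+}$ of the $L1$ series and $\phi_{n,-}$ of the $L2$ series. We write $\phi_{n,\pm}=\psi_0(x;a)u_{n,\pm}(z)$. By the explicit form of the Laguerre polynomials \cite{szego},
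\begin{eqnarray}
u_{n,+} &=& e^{z}\sum_{l=0}^{n}\binom{n}{l}\frac{z^l}{(\alpha+1)\cdots(\alpha+l)}\ \propto\ e^zL_n^{\alpha}(-z),\qquad n\geq0,  \label{uplus} \\
u_{n,-} &=& \sum_{l=0}^{n}\binom{n}{l}\frac{z^{l-\alpha}}{(\alpha-1)\cdots(\alpha-l)}\ \propto\ z^{-\alpha}L_n^{-\alpha}(z),\qquad 0\leq n<\alpha.  \label{uminus}
\end{eqnarray}
The restriction $n<\alpha$ is the standing assumption of \cite{grandati} on $L2$ seeds. The energies $\mathcal{E}_{n,+}=-2\omega(\alpha+n+1)$ and $\mathcal{E}_{n,-}=-2\omega(\alpha-n)$ are negative and all distinct.

A \emph{chain} is a list $S=((n_1,i_1),\dots,(n_m,i_m))$ of distinct pairs, with $i_j=\pm$, $n_j\geq0$, and $n_j<\alpha$ when $i_j=-$. We abbreviate $\phi_j=\phi_{n_j,i_j}$ and $u_j=u_{n_j,i_j}$. Let $q_\pm$ be the number of seeds with $i_j=\pm$, and put
\begin{equation}
q=q_+-q_-,\qquad b=a+q.
\end{equation}
Since $q_-<\alpha+1$, we have $b>-1/2$. We denote by $V^S$ the potential in Eq(\ref{crumV}) and by $\psi_k^S$ the image of $\psi_k$ given by Eq(\ref{crumpsi}).

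Near the origin $V^S$ will turn out to be $b(b-1)/x^2$ plus an analytic function of $x^2$. By a \emph{bound state} of $V^S$ we mean a nonzero square integrable solution which is, near the origin, $x^b$ times an analytic function of $x^2$. For $b\geq1$ this is exactly the Dirichlet problem $\psi(0^+)=\psi(+\infty)=0$, since the other Frobenius exponent is $1-b\leq0$. For $0<b<1$ every solution vanishes at the origin, so an exponent has to be chosen, and $b$ is that of the eigenstates given in \cite{grandati}. Values $b\leq0$ are excluded in \cite{grandati} by a condition on the ``charge'' $q$, which we do not need.

\medskip

\emph{Theorem.} For every chain $S$ there are polynomials $\Phi_S(z;\alpha)$ and $Q_k(z)$, $k\geq0$, with the following properties.

(i) $W(\phi_1,\dots,\phi_m\mid x)$ has no zero on $]0,+\infty[$, $\Phi_S$ has no zero on $[0,+\infty[$, and $V^S$ is the regular rational potential
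\begin{equation}
V^S(x;a)=V(x;b)-2\frac{d^2}{dx^2}\log\left|\Phi_S(z;\alpha)\right|.  \label{VS}
\end{equation}

(ii) The functions
\begin{equation}
\psi_k^S(x)\propto\psi_0(x;b)\frac{Q_k(z)}{\Phi_S(z;\alpha)},\qquad k\geq0,  \label{psiS}
\end{equation}
are bound states of $V^S$ with energies $E_k$. They form an orthogonal basis of $L^2(0,+\infty)$, and up to constant factors there is no other bound state. Thus $V^S$ is strictly isospectral to $V$.

(iii) The ground state $\psi_0^S$ is nodeless, and the superpartner of $V^S$ is
\begin{equation}
V^S(x;a)-2\frac{d^2}{dx^2}\log\left|\psi_0^S\right|=V^S(x;a+1)+2\omega.  \label{sipS}
\end{equation}

\medskip

Every sublist of a chain is a chain. The theorem therefore applies to all the intermediate potentials, whatever the order of the seeds.

\section{General m-step case}

Put $W_S=W(u_1,\dots,u_m\mid z)$. The whole proof rests on the following lemma.

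\medskip

\emph{Lemma 2.} For $z>0$,
\begin{equation}
W_S=\pm z^{-q_-(\alpha+q_+)}\sum_{r\geq0}c_rz^r,\qquad c_0>0,\quad c_r\geq0.  \label{positive}
\end{equation}

\emph{Proof.} The order of the seeds only affects the sign. We put the $L2$ seeds first and order each series by increasing $n$. By Eq(\ref{uplus}) and Eq(\ref{uminus}), the $L2$ seeds involve only the negative powers $z^{l-\alpha}$, $0\leq l<\alpha$, and the $L1$ seeds only the powers $z^r$, $r\geq0$. Let $C$ be the matrix of their coefficients, with one column for each seed and one row for each exponent, in increasing order. It is block diagonal, with blocks
\begin{equation}
(C_-)_{l,n}=\frac{P_{n,l}}{(\alpha-1)\cdots(\alpha-l)},\qquad
(C_+)_{r,n}=\frac{1}{r!}\sum_{l}P_{r,l}\,\frac{l!}{(\alpha+1)\cdots(\alpha+l)}\,P_{n,l}.
\end{equation}
Thus $C_-$ and $C_+$ consist of columns of $DP^T$ and of $D'PD''P^T$, where $D,D',D''$ are diagonal with positive entries. By Lemma 1 and the Cauchy-Binet formula, all the minors of $C_\pm$ are nonnegative. The minor on the first $q_\pm$ rows of $C_\pm$ is positive, by the second part of Lemma 1 and because $P$ is lower triangular with unit diagonal.

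We now expand the Wronskian by multilinearity, which is legitimate since the series and their derivatives converge absolutely. With Eq(\ref{vdm}) we obtain
\begin{equation}
W_S=\sum_{s_1<\dots<s_m}C[s_1,\dots,s_m]\ \prod_{j<j'}(s_{j'}-s_j)\ z^{s_1+\dots+s_m-m(m-1)/2},  \label{expansion}
\end{equation}
where $C[s_1,\dots,s_m]$ is the minor of $C$ on the rows $s_1,\dots,s_m$. This minor vanishes unless exactly $q_-$ of the exponents are negative, and it is then a minor of $C_-$ times a minor of $C_+$. Every term of Eq(\ref{expansion}) is therefore nonnegative. The lowest power comes only from the exponents $-\alpha,\dots,q_--1-\alpha$ and $0,\dots,q_+-1$. Its coefficient is positive and its exponent is
\begin{equation}
-q_-\alpha+\binom{q_-}{2}+\binom{q_+}{2}-\binom{m}{2}=-q_-(\alpha+q_+).  \label{lowest}
\end{equation}
The other exponents exceed this one by integers. $\square$

\medskip

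Define $\Phi_S$ by
\begin{equation}
W_S=e^{q_+z}z^{-q_-(\alpha+q_+)}\Phi_S(z;\alpha),  \label{Phi}
\end{equation}
with $W_S=\Phi_S=1$ for the empty chain. The entries of an $L1$ column of $W_S$ are $e^z$ times polynomials, and those of an $L2$ column are $z^{-\alpha}$ times Laurent polynomials. Hence $\Phi_S$ is a Laurent polynomial. By Lemma 2 it is a polynomial, and it has no zero on $[0,+\infty[$.

Since $dz/dx=\omega x$ and $m^2-4q_+q_-=q^2$, Eq(\ref{gauge}) gives
\begin{equation}
W(\phi_1,\dots,\phi_m\mid x)\propto x^{q\alpha+q^2/2}e^{qz/2}\Phi_S(z;\alpha).  \label{Wx}
\end{equation}
This Wronskian has no zero for $x>0$. The same is true for every sublist of $S$, so Crum's formulas apply. In Eq(\ref{crumV}), the first two factors of Eq(\ref{Wx}) add $(2q\alpha+q^2)/x^2-q\omega$ to $V(x;a)$. As $a(a-1)=\alpha^2-1/4$, the sum is $V(x;a+q)$. This gives Eq(\ref{VS}) and proves (i).

Let $S_j$ be the chain $S$ without its $j$-th seed. By Eq(\ref{Wx}), the function on which the last DBT is built is proportional to $x^{i_m(\alpha+q)-1/2}e^{i_mz/2}\Phi_S/\Phi_{S_m}$. We thus also recover the asymptotic law which is established by induction in \cite{grandati}.

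\section{Eigenstates and strict isospectrality}

\subsection{Explicit form}

Consider the differential operator
\begin{equation}
\mathcal{A}y=\frac{W(u_1,\dots,u_m,y\mid z)}{W_S}.
\end{equation}
It is monic of order $m$, and its kernel is spanned by $u_1,\dots,u_m$. By Eq(\ref{gauge}),
\begin{equation}
\psi_k^S=(\omega x)^m\psi_0(x;a)\,\mathcal{A}L_k^{\alpha}.  \label{Apsi}
\end{equation}
This function is not zero, because $\psi_k$ has an energy different from those of the seeds and so is not in their span.

Appending $L_k^\alpha$ to the seeds adds one column to the block $C_+$. The expansion of Eq(\ref{expansion}) then contains no exponent lower than that of Eq(\ref{lowest}) with $q_+$ replaced by $q_++1$. As for $\Phi_S$, it follows that
\begin{equation}
W(u_1,\dots,u_m,L_k^{\alpha}\mid z)=e^{q_+z}z^{-q_-(\alpha+q_++1)}Q_k(z),  \label{Q}
\end{equation}
where $Q_k$ is a polynomial. Hence $\mathcal{A}L_k^\alpha=z^{-q_-}Q_k/\Phi_S$, and Eq(\ref{Apsi}) becomes Eq(\ref{psiS}). Since $b>-1/2$, $\psi_k^S$ is a bound state with energy $E_k$.

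The Wronskians can be written out with the classical rules \cite{szego}
\begin{equation}
\left(e^zL_n^{\alpha}(-z)\right)'=e^zL_n^{\alpha+1}(-z),\qquad
\left(z^{-\alpha}L_n^{-\alpha}(z)\right)'=(n-\alpha)z^{-\alpha-1}L_n^{-\alpha-1}(z)  \label{deriv}
\end{equation}
and $(L_k^\alpha)'=-L_{k-1}^{\alpha+1}$. For a given $M$, attach to each seed the column with entries
\begin{equation}
L_{n_j}^{\alpha+r}(-z)\ \text{ if }i_j=+,\qquad
(n_j-\alpha-r+1)_r\,z^{M-r}L_{n_j}^{-\alpha-r}(z)\ \text{ if }i_j=-,\qquad 0\leq r\leq M,
\end{equation}
where $(\cdot)_r$ is the Pochhammer symbol. Then $z^{q_-(q_--1)}\Phi_S$ is proportional to the determinant of these columns for $M=m-1$. Likewise $z^{q_-(q_--1)}Q_k$ is proportional to the determinant obtained for $M=m$ by appending the column $(-1)^rL_{k-r}^{\alpha+r}(z)$, where Laguerre polynomials of negative degree are zero.

\subsection{Orthogonality and completeness}

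Let $\psi,\chi$ be bound states of $V^S$ with energies $E,E'$. Their Wronskian is $O(x^{2b+1})$ at the origin, where it therefore tends to zero. It also tends to zero at infinity, because $V^S\rightarrow+\infty$ forces a square integrable solution and its derivative to do so. Now $W(\psi,\chi\mid x)'=(E-E')\psi\chi$. Hence $\psi$ and $\chi$ are orthogonal if $E\neq E'$ and proportional if $E=E'$. In particular the $Q_k$ are orthogonal for the weight $z^{\alpha+q}e^{-z}/\Phi_S^2$, and (ii) will follow once we know that the $\psi_k^S$ are complete.

\medskip

\emph{Lemma 3.} For every polynomial $p$ there is a polynomial $y$ such that $\mathcal{A}y=\Phi_S\,p$.

\medskip

\emph{Proof.} By variation of constants, a solution is
\begin{equation}
y=\sum_{j=1}^m(-1)^{m-j}u_j\int\frac{W_{S_j}}{W_S}\,\Phi_S\,p\,dz,
\end{equation}
for any choice of the primitives. By Eq(\ref{Phi}) the factor $\Phi_S$ cancels, and the $j$-th integrand is
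\begin{equation}
e^{-z}z^{q_-}\Phi_{S_j}\,p\ \text{ if }i_j=+,\qquad z^{\alpha+q_+}\Phi_{S_j}\,p\ \text{ if }i_j=-.
\end{equation}
The first has a primitive equal to $e^{-z}$ times a polynomial, and the second a primitive equal to $z^{\alpha}$ times a polynomial. In each case the product with $u_j$ is a polynomial. $\square$

\medskip

The $L_k^\alpha$ span the polynomials. By Eq(\ref{Apsi}) and Lemma 3, the span of the $\psi_k^S$ thus contains $x^{a+m}e^{-z/2}\Phi_S\,p(z)$ for every polynomial $p$. Let $\chi\in L^2(0,+\infty)$ be orthogonal to all the $\psi_k^S$, and put
\begin{equation}
F(t)=\int_0^{+\infty}\chi(x)\,x^{a+m}e^{-z/2}\Phi_S(z;\alpha)\,e^{tz}\,dx.
\end{equation}
By the Cauchy-Schwarz inequality, $F$ is holomorphic for $\operatorname{Re}t<1/2$. It vanishes at $t=0$ with all its derivatives, so $F=0$. On the imaginary axis $F$ is a Fourier transform in the variable $z$, and therefore $\chi=0$.

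The $\psi_k^S$ are then an orthogonal basis. On their span $-d^2/dx^2+V^S$ is diagonal, hence essentially self-adjoint, with simple spectrum $\{2k\omega:k\geq0\}$. This proves (ii).

\section{Shape invariance}

The list $S$ is also a chain for the parameter $a+1$. By Eq(\ref{deriv}), $du_j/dz$ is a nonzero multiple of the seed $u_j$ with $\alpha$ replaced by $\alpha+1$. Since $L_0^\alpha=1$ and
\begin{equation}
W(u_1,\dots,u_m,1\mid z)=(-1)^mW(u_1',\dots,u_m'\mid z),
\end{equation}
a comparison of Eq(\ref{Phi}) with Eq(\ref{Q}) gives $Q_0\propto\Phi_S(z;\alpha+1)$, as in \cite{os}. Consequently
\begin{equation}
\psi_0^S\propto\psi_0(x;b)\frac{\Phi_S(z;\alpha+1)}{\Phi_S(z;\alpha)},
\end{equation}
which is nodeless by (i). We insert this expression and Eq(\ref{VS}) in the left-hand side of Eq(\ref{sipS}). The terms in $\Phi_S(z;\alpha)$ cancel, and Eq(\ref{sip}) leaves
\begin{equation}
V(x;b+1)+2\omega-2\frac{d^2}{dx^2}\log\left|\Phi_S(z;\alpha+1)\right|=V^S(x;a+1)+2\omega.
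\end{equation}
This proves (iii) and completes the proof of the theorem.

\section{Conclusion}

The regularity of all the $L1$-$L2$ extensions of the isotonic oscillator comes from the nonnegativity of the minors of the Pascal matrix. The condition $n<\alpha$ has a simple meaning in this picture: it makes the coefficients of the $L2$ seeds positive and places all their exponents below those of the $L1$ seeds. The argument gives somewhat more than the absence of nodes, since the nonzero Taylor coefficients of $e^{q_+z}\Phi_S(z;\alpha)$ all have the same sign. The form of the eigenstates, their completeness and the shape invariance are then read off from the single factorization in Eq(\ref{Phi}) and its companion Eq(\ref{Q}).

\end{document}
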